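\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\PP}{{\rm P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\by}{{\bf y}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Exact Height Statistics of the Gradient Percolation Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limit of the solid-on-solid front in gradient
percolation on the triangular lattice, at distances below the front width
$\xi$. All joint distributions of height differences are given by a
conformal map onto the exterior of a comb. The height difference over a
distance $n$ is distributed as $(n/\pi)(T+\sinh T)$, where $T$ is a
standard logistic variable. For $n\ll h\ll\xi$, it exceeds $h$ in size
with probability $n/(\pi h)$, even between neighboring columns. Its mean
size is $(n/\pi)\ln(\xi/n)$. The Hurst exponent is therefore one, and the
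reported value $2/3$ is not asymptotic.
\end{abstract}
\maketitle

Fronts in disordered media are rarely single valued. Diffusion fronts
\cite{srg85}, drainage fronts stabilized by gravity \cite{bf91} and cracks
\cite{anz06} all have overhangs. Before the roughness of such a front is
measured, the overhangs are usually removed by keeping only its extreme
point in each column. There has been a long debate on whether the
resulting solid-on-solid (SOS) profile is self affine or multi affine, and
on what its exponents say about the original front.

This Letter solves the problem for gradient percolation. The width of the
front was found by Sapoval {\it et al.\/} \cite{srg85} and established
rigorously by Nolin \cite{n08a}, and the near-critical scaling limit was
constructed by Garban {\it et al.\/} \cite{gps18}. As for the SOS profile,
Furuberg {\it et al.\/} \cite{f91} studied its jumps and Asikainen
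{\it et al.\/} \cite{a02} observed multi affinity. Hansen {\it et al.\/}
\cite{hbrs07} took the density of jump sizes to be $h^{-7/3}$ and
concluded that the profile is self affine with Hurst exponent $2/3$. Alava
{\it et al.\/} \cite{anz06} argued instead that the $k$th moment has
roughness exponent $\min(1,1/k)$. These studies of the profile use
simulations and scaling arguments to obtain exponents. We derive the
{\it distribution\/} of the profile, at any number of points and with no
free constant. The exponents of Ref.\ \cite{anz06} follow, with a
logarithm at $k=1$.

We work on the triangular lattice with unit spacing and draw the sites as
hexagons. One lattice direction is vertical, so that the sites form
columns a distance $\sqrt3/2$ apart. A site at height $y$ is occupied with
probability $p=1/2-gy$, truncated to $[0,1]$, and is otherwise vacant. We
call these two states colors. The infinite occupied cluster $\cC$ is
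separated from the infinite vacant one by a unique interface $\gamma$
\cite{n08a}. The top-side SOS front $j(x)$ is the height of the highest
site of $\cC$ in the column nearest to $x$. The bottom-side front follows,
up to a bounded error, by reflecting and exchanging colors. If $L(\delta)$
is the correlation length at $p=1/2\pm\delta$, the width of the front is
$\xi=\sup\{r:L(gr)\ge r\}=g^{-4/7+o(1)}$. We write $\Delta_n=j(n)-j(0)$.

To state the result, fix $x_1<\dots<x_m$ with gaps $D_k=x_{k+1}-x_k$, and
real numbers $\by=(y_1,\dots,y_m)$. Consider
\begin{equation}
\label{V}
V(w)=F+w^2-\frac1\pi\sum_{k=1}^{m-1}D_k\ln|w-b_k|\;.
\end{equation}
The points $b_1>\dots>b_{m-1}$ cut the real line into $m$ intervals, which
we count from the right. On the $k$th of them, $V$ has a single minimum,
at $w=a_k$. There is exactly one choice of $F$ and the $b_k$ for which
$V(a_k)=y_k$ for all $k$. We will prove that, as $n\to\infty$ and
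$n/\xi\to0$,
\begin{equation}
\label{main}
\PP\!\left[\frac{j(nx_k)-j(nx_l)}{n}\le y_k-y_l\ \ \forall k\right]
\to\frac{2}{V''(a_l)}
\end{equation}
for each $l$. For two points, this becomes
\begin{equation}
\label{law}
\PP\!\left[\Delta_n\le\frac n\pi(\theta+\sinh\theta)\right]
\to\frac1{1+e^{-\theta}}\;.
\end{equation}
We will also prove that, for $n$ any positive multiple of the column
spacing,
\begin{equation}
\label{tail}
\PP[|\Delta_n|>h]\simeq\frac{n}{\pi h}
\quad\mbox{as}\quad \frac nh\to0,\ \frac h\xi\to0\;.
\end{equation}
Here $\simeq$ means that the ratio tends to one. Finally, the structure
functions $C_k(n)=\langle|\Delta_n|^k\rangle$ obey, as $n/\xi\to0$,
\begin{eqnarray}
C_k(n)&\simeq&\langle|X|^k\rangle\,n^k\qquad(0<k<1,\ n\to\infty)\;,
\label{low}\\
C_1(n)&\simeq&(n/\pi)\ln(\xi/n)\;,\label{one}
\end{eqnarray}
where $X$ is the limit of $\Delta_n/n$ given by Eq.\ (\ref{law}). For
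$k>1$, $C_k(n)$ lies between two constant multiples of $n\xi^{k-1}$.

Three things are needed for Eq.\ (\ref{main}). First, we bound the
probability that the cluster comes close to a column without meeting it.
Second, we show that a comb of vertical needles acts from afar as if its
tips were at a single effective height $F$. Third, we use Cardy's formula
to transfer this to percolation. Measuring a small boundary perturbation
by one coefficient of a conformal map is familiar from conformal
restriction \cite{lsw03}. The idea of conditioning on interfaces outside a
box is taken from Ref.\ \cite{gps13}.

Below, $C$ and $c$ are positive constants that may change from line to
line. They depend neither on $g$ nor on the vertical offset of the
lattice. Any column may therefore serve as $x=0$, and we call this column
the axis. We use four known facts \cite{k87,n08b,sw01}.

(i) Let $p\le1/2+\delta$ in a rectangle or annulus of fixed shape, whose
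size is at most a fixed multiple of $L(\delta)$. Then it contains a vacant
crossing or circuit with probability at least $c$. This is the
Russo--Seymour--Welsh (RSW) bound.

(ii) If $p\le1/2-\delta$ in a box of side $R$, an occupied path of
diameter $cR$ exists in it with probability at most $Ce^{-cR/L(\delta)}$.
Both (i) and (ii) hold with the colors exchanged.

(iii) With $\pi_4$ the four-arm probability, $\delta L^2\pi_4(L)$ is of
order one. Since the four-arm exponent is $5/4$, this gives
$c\lambda^{-2}\le L(\lambda\delta)/L(\delta)\le C\lambda^{-1/2}$ for
$1\le\lambda\le1/(2\delta)$.

(iv) Magnify a fixed, piecewise smooth quadrilateral by $n\to\infty$, and
let $|p-1/2|\le\delta$ on it, with $n/L(\delta)\to0$. The probability of
an occupied crossing between two opposite sides tends to $\Pi(G)$. Here
$G$ is the conductance (inverse extremal distance) between these sides,
and Cardy's function $\Pi$ is continuous and increasing, with
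$\Pi(G)+\Pi(1/G)=1$. For $\delta=0$ this is Smirnov's theorem \cite{s01}.
It persists because monotonicity reduces the claim to polygons and uniform
$p$, where the count of pivotal sites bounds the change by
$C\delta n^2\pi_4(n)\to0$ \cite{nw09,gps18}.

Let $Q(t,R)$ be the box $|x|\le R$, $|y-t|\le R$. Let $\cA(t;r,R)$ be the
event that both colors cross from $Q(t,r)$ to the boundary of $Q(t,R)$. In
any box of size $O(\xi)$, at least one color obeys the RSW bound. With
(ii) and (iii), this gives, for $R\le C\xi$ and fixed $\epsilon$,
\begin{eqnarray}
\PP[\cA(t;r,R)]&\le&C(r/R)^c\;,\label{arm}\\
\PP[\cA(t;\epsilon\xi,2\epsilon\xi)]&\le&Cq(t)\;,\label{local}
\end{eqnarray}
where $q(t)=\exp(-c\sqrt{|t|/\xi})$. In particular,
$\PP[|j(0)|>h]\le Cq(h)$. By (iii), both colors obey the RSW bound near
height $t$ up to the scale $\ell(t)=\xi(1+|t|/\xi)^{-2}$. Direct
integration gives
\begin{equation}
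\label{deep}
\int_{\ell(t)<r}q(t)\,\dd t\le Cr\;.
\end{equation}

We start by counting close approaches to the axis. Let $S$ be a set of
columns on one side of the axis and within a distance $r$ of it, where
$1\le r\le R/8$ and $R\le\xi$. We call the height $s$ an
{\it $R$-ledge\/} if $S$ has an occupied site at height $s$ whose cluster
within $Q(s,R)$ reaches the boundary of this box, misses the axis, and
contains no higher site of $S$. This depends only on the sites of the box
on that side, the axis included. A ledge remains one when $R$ is reduced.
For any interval $I$ of length $R$,
\begin{equation}
\label{ledge}
\langle\mbox{number of $R$-ledges in $I$}\rangle\le Cr/R\;.
\end{equation}
When $R=\epsilon\xi$ there is a further factor $q(s)$, with $s\in I$. The
mean number of all $\epsilon\xi$-ledges is then at most $Cr/\xi$.

To see this, we use translations, as in the derivation of the half-plane
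arm exponents \cite{w07}. Take $S$ on the right, and an interval of length
$R/8$ around $s_0$. Shift the axis and $S$ to the right by multiples of
the smallest lattice period exceeding $r$, up to a distance $R/8$. There
are at least $cR/r$ shifts, all with the same statistics. Each ledge of
each shift belongs to a cluster of $Q(s_0,R/2)$ that joins $Q(s_0,R/4)$ to
the boundary. The leftmost column of this cluster identifies the shift,
and its highest site in the shifted $S$ identifies the ledge. The total
number of ledges is thus at most the number of such clusters. These are
separated by vacant crossings, so their number has a geometric tail by the
van den Berg--Kesten inequality and the RSW bound for one of the colors.
This proves Eq.\ (\ref{ledge}). A ledge also forces $\cA(s_0;R/4,R/2)$, so
Eq.\ (\ref{local}) and the Cauchy--Schwarz inequality supply the factor
$q$.

Now delete $Q(t,R)$ and let $\cC'$ be the infinite occupied cluster that
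remains. Let $\cO(t,R)$ be the event that $\cC'$ is adjacent to the box
and misses the axis above it. This event depends only on sites outside the
box, and it implies the same event for any box $Q(t',R')\supset Q(t,R)$.
It also implies $\cA(t;R,R')$, since an occupied circuit around the box
would join $\cC'$ to the axis. Its probability is hence at most $Cq(t)$
for $R\le C\xi$. We claim that
\begin{equation}
\label{tip}
\int\PP[\cO(t,R)]\,\dd t\le CR\qquad(1\le R\le C\xi)\;.
\end{equation}
The proof is a recursion over scales, in the spirit of Ref.\ \cite{k87}.
Let $\alpha$ be the supremum of the left side divided by $R$. It is finite
for each $g$. Let $\cE(t,h)$ be the event that some $s\ge t+h$ is a ledge
of radius $\min(s-t,\xi)/4$. For $h\le\xi$ and $r,R\le h/200$, we have
\begin{equation}
\label{far}
\int\PP[\cO(t,R)\cap\cE(t,h)]\,\dd t\le Cr[1+\alpha(R/h)^c]\;.
\end{equation}
Indeed, suppose that $R'\le s-t<2R'$, where $R'=h,2h,4h,\dots$ is at most
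$\xi/4$. Then $\cO(t,4R')$ and $\cA(t;R,R'/2)$ occur, and there is an
$R'/4$-ledge in $[t+R',t+2R')$. These three events depend on disjoint sets
of sites. They contribute at most $C\alpha R'(R/R')^c\,r/R'$, which sums
to the second term. In the remaining case, $s\ge t+\xi/4$ is a
$\xi/16$-ledge and, independently, $\cA(t;\xi/16,\xi/8)$ occurs. This
contributes at most $C(r/\xi)\int q\,\dd t\le Cr$.

Take now $h=\kappa R$ with $\kappa$ large. If $h>\xi$, the integral in
Eq.\ (\ref{tip}) is at most $C\xi\le C\kappa R$. Otherwise, the heights
with $\ell(t)<h$ contribute at most $C\kappa R$ by Eq.\ (\ref{deep}). For
the other $t$, consider the highest site of $\cC$ with $|x|\le R+1$, and
let $\tau$ be its height. On $\cO(t,R)$ we have $\tau\ge t-R-1$, and there
are three cases. The values of $t$ with $\tau\le t+h$ fill an interval of
length at most $(\kappa+2)R$. If $\tau>t+h$ and the site belongs to
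$\cC'$, then $\cE(t,h)$ occurs on one side of the axis, with $r=R+1$. If
$\tau>t+h$ and the site is not in $\cC'$, it is joined to the box by an
occupied path that avoids $\cC'$ and its vacant boundary. Given $\cC'$,
this has probability at most $C\kappa^{-c}$ by RSW. Altogether,
$\alpha\le C\kappa+C\kappa^{-c}\alpha$, and a large fixed $\kappa$ proves
Eq.\ (\ref{tip}).

Call an $R$-ledge $s$ {\it exposed\/} if $\cO(s,R)$ occurs. Then
$\cO(t,2R)$ occurs for all $|t-s|\le R$, and this event is independent of
the ledges in $[t-R,t+R]$. Averaging over $t$ and using Eqs.\
(\ref{ledge}) and (\ref{tip}), we find at most $Cr/R$ exposed ledges on
average. It follows that, for $n\le c\xi$ and all $h>0$,
\begin{equation}
\label{bound}
\PP[|\Delta_n|>h]\le C(n/h)\,q(h)\;.
\end{equation}
For this, take the lower of the two columns as the axis, and let $s$ be
the height of the front in the other. If $8\max(n,1)\le h\le\xi$, then $s$
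is an exposed $h$-ledge, and smaller $h$ need no argument. If $h>\xi$,
then $s$ is a $\xi/4$-ledge. Either $|s|\ge h/2$, or the front on the axis
is below $-h/2$. In the first case we use the factor $q$ in Eq.\
(\ref{ledge}). In the second, $\cA(t;\xi/8,\xi/4)$ occurs for a multiple
$t$ of $\xi/8$ near that height, in a box disjoint from that of the ledge,
and we use Eq.\ (\ref{local}).

We turn to the comb, which consists of the half lines $x=x_k$, $y\ge y_k$.
By the Schwarz--Christoffel formula, the upper half plane is mapped onto
its complement by
\begin{equation}
\label{map}
f(w)=x_1+i\Big[F+w^2-\frac1\pi\sum_kD_k\ln(w-b_k)\Big]\;.
\end{equation}
The $b_k$ correspond to the far ends of the channels between the teeth.
Requiring the leading term $iw^2$ and no linear term makes the map unique.
On the real line ${\rm Im}\,f=V$, so the tips are the images of the $a_k$.
This proves that $F(\by)$ and the $b_k$ exist and are unique. Raising all
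tips by $s$ raises $F$ by $s$. Since $V'(a_k)=0$,
\begin{equation}
\label{vary}
\dd y_k=\dd F+\frac1\pi\sum_l\frac{D_l\,\dd b_l}{a_k-b_l}\;.
\end{equation}
This linear system is invertible, because a nonzero rational function with
numerator of degree less than $m$ cannot vanish at all $m$ points $a_k$.
Hence $F$ is smooth. Expand $2/V'(w)=\sum_k\omega_k/(w-a_k)$, where
$\omega_k=2/V''(a_k)$. Letting $w\to\infty$ gives $\sum_k\omega_k=1$, and
$w=b_l$ gives $\sum_k\omega_k/(a_k-b_l)=0$. Equation (\ref{vary}) then
yields
\begin{equation}
\label{dF}
\partial F/\partial y_k=2/V''(a_k)\;.
\end{equation}

Set $x_1=0$. The lattice comb $K$ consists of the sites at heights
$y\ge t+ny_k$ in the columns nearest to $nx_k$. A second set of tips
$\tilde\by$ defines $\tilde K$, $\tilde f$ and $\tilde F$. The two combs
agree outside a box $B$ of size $O(n)$ around the tips. We fix a point
$z_0\in B$ at a distance of order $n$ below all tips.

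Call a quadrilateral $\Omega$, made of hexagons, {\it adapted\/} if it
coincides with the complement of $K$ in $Q(t,\Lambda n)$, and if one of
its sides runs along the whole comb in this box and closes the channels
somewhere above it. This side is the target. The opposite side is the
source, and the other two sides are free. Replacing $K$ by $\tilde K$
gives $\tilde\Omega$. Let $G$ and $\tilde G$ be the conductances between
source and target. We claim that if $F<\tilde F$, there is a $\Lambda$
such that
\begin{equation}
\label{order}
G>\tilde G
\end{equation}
for all large $n$ and {\it every\/} adapted $\Omega$.

Suppose not, and take counterexamples with $\Lambda,n\to\infty$. Measure
lengths in units of $n$, from the point $(0,t)$. Let $f_n$ map the half
plane onto the complement of $K$, agreeing with $f$ at $i$ and at
$\infty$. The boundaries are uniformly locally connected, so $f_n\to f$
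uniformly in the spherical metric \cite{p92}. Let $u$ be the harmonic
function in $\Omega$ that equals one on the source and zero on the target,
with no flux through the free sides. Its total flux is $G$.

The function $U_n=u\circ f_n/u(f(i))$ is positive and harmonic in a
growing half disc, less shrinking neighborhoods of the $b_k$. It vanishes
on the boundary, except on the outer arc. The boundary Harnack inequality
bounds $U_n$ on each large fixed semicircle, and the maximum principle
bounds it inside. Any limit is thus a positive harmonic function in the
half plane that vanishes on the real line, so $U_n\to{\rm Im}\,w$. By
reflection, the derivatives also converge on large semicircles. The same
holds for the potential $\tilde u$ in $\tilde\Omega$. In the variable $w$,
its normalized limit is ${\rm Im}\,\Phi(w)$, with
$\Phi=\tilde f^{-1}\circ f$. By reflection, $\Phi$ has a real Laurent
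series at infinity, and inserting it in Eq.\ (\ref{map}) gives
\begin{equation}
\Phi(w)=w+\frac{F-\tilde F}{2w}+O(w^{-2})\;.
\end{equation}
Outside the image of a large semicircle $w=re^{i\phi}$, the two domains
and their boundary conditions are the same. Green's identity in this
common region gives
\begin{equation}
G-\tilde G=\int_0^\pi(\tilde u\,\partial_ru-u\,\partial_r\tilde u)\,
r\,\dd\phi\;.
\end{equation}
Divide by the two positive normalizations and pass to the limit. Only the
terms in $\sin\phi$ contribute, and the right side tends to
$(\pi/2)(\tilde F-F)>0$. This contradiction proves Eq.\ (\ref{order}).

We also need fact (iv) for rough quadrilaterals, and we use the standard
continuity argument \cite{ss11}. Consider adapted quadrilaterals that, in
units of $n$, lie in a fixed disc. Let $p$ be as in (iv), and let each
side have harmonic measure at least $c$ from $z_0$. Then
\begin{equation}
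\label{cardy}
\PP[\Omega\mbox{ is crossed}]-\Pi(G)\to0\;.
\end{equation}
Map a rectangle conformally onto $\Omega$, with source and target as its
left and right sides. Along a subsequence, the maps converge locally
uniformly. Trim strips of width $\epsilon$ from the top and bottom, and of
width $\eta\ll\epsilon$ from the left and right. By (iv), the image of
what remains is crossed with probability at least $\Pi(G)-o(1)$, as
$n\to\infty$ and then $\eta,\epsilon\to0$. Reveal its lowest crossing.

By the length--area lemma \cite{p92}, the left end of this crossing is cut
off by the image $\sigma$ of a semicircle, centered on the left side and
of radius at most $\sqrt\eta$, such that $\sigma$ has diameter at most
$C|\ln\eta|^{-1/2}$. Complete the unrevealed sites of $\Omega$ to an
independent sample of the plane. By RSW, with probability tending to one
as $\eta\to0$, this sample has an occupied circuit around $\sigma$ of
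diameter at most $|\ln\eta|^{-1/4}$. One arc of the circuit separates
$\sigma$ from $z_0$ in $\Omega$. By Beurling's estimate its preimage is
small, so both its ends lie on the source. From its upper end until it
meets the lowest crossing, the arc uses only unrevealed sites. It thus
joins the crossing to the source. The same argument at the target gives
the lower bound in Eq.\ (\ref{cardy}). The upper bound follows by applying
this to vacant crossings between the free sides.

We are now ready to derive Eq.\ (\ref{main}). Let $\hat\jmath(x)$ be the
height of the highest site in the column that is in $\cC$ or adjacent to
it. By Eq.\ (\ref{bound}) for neighboring columns, $(\hat\jmath-j)/n\to0$
in probability. Define $M(\by)=\max_k[\hat\jmath(nx_k)-ny_k]$. Then
$M(\by)\ge t$ precisely when $\gamma$ touches $K$, so that
\begin{eqnarray}
\langle M(\by)-M(\tilde\by)\rangle&=&
\int\big\{\PP[\gamma\mbox{ touches }K]\nonumber\\
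&&-\PP[\gamma\mbox{ touches }\tilde K]\big\}\,\dd t\;.\label{layer}
\end{eqnarray}
Suppose that $F<\tilde F$. Choose $\Lambda$ as in Eq.\ (\ref{order}), with
$B\subset Q(t,\Lambda n/2)$, and fix $\kappa$ and $\rho\gg\Lambda$. Since
$|M(\by)-M(\tilde\by)|\le Cn$, the range $|t|>\kappa\xi$ contributes at
most $Cne^{-c\sqrt\kappa}$ in size. In the remaining range, fact (iii)
shows that $Q(t,\rho n)$ meets the condition on $p$ in (iv).

Reveal $\gamma$ from the far left until it first touches $Q(t,\Lambda n)$
or $K$, and do the same from the far right. The sites that do not border
these two pieces remain independent. The two events in Eq.\ (\ref{layer})
can differ only if both pieces stop at the box without touching the comb.
In that case the occupied sites along them reach the box, and the vacant
sites along them shield the comb. Hence $\cO(t,\Lambda n)$ occurs.

Remove the comb and the revealed sites from $Q(t,\rho n)$, and let
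$\Omega$ be the component containing $z_0$. This is an adapted
quadrilateral. Its source joins the ends of the two pieces along their
occupied side. Its target follows the comb, with the top of $Q(t,\rho n)$
closing the channels. Color the source and target occupied and the free
sides vacant. The interface that starts at the end of the left piece
reaches the target if $\Omega$ is crossed, and the end of the right piece
otherwise. Until then it is the continuation of $\gamma$, unless it first
meets the boundary of $Q(t,\rho n)$. To do so, it must cross the annulus
between the two boxes. It does this either below the two pieces, where no
revealed site is vacant, or above them, where none is occupied. Unrevealed
sites then form a crossing of one color, which has probability at most
$C(\Lambda/\rho)^c$. Up to this error, the conditional probability that
$\gamma$ touches $K$ is the probability that $\Omega$ is crossed, and
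likewise for $\tilde K$ and $\tilde\Omega$.

Uniformly over the revealed pieces, as $n\to\infty$,
\begin{equation}
\label{compare}
\PP[\Omega\mbox{ is crossed}]\ge
\PP[\tilde\Omega\mbox{ is crossed}]-o(1)\;.
\end{equation}
It is enough to check this along subsequences. If all sides of both
domains have harmonic measure bounded below, it follows from Eqs.\
(\ref{order}) and (\ref{cardy}). Otherwise, the harmonic measure of the
source or of a free side tends to zero. By the length--area lemma, a
crosscut of diameter $o(n)$ separates this side from $z_0$. Such a
crosscut cannot meet $Q(t,\Lambda n/2)$, so it also separates the side
from $B$. If only one of the two domains is crossed, then its occupied
crossing and the vacant crossing of the other must both visit $B$. Paths
of one color then join $B$ to the source and to both free sides. One of
them passes through the crosscut, which has probability $o(1)$ by RSW.
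This proves Eq.\ (\ref{compare}).

These errors arise only on $\cO(t,\Lambda n)$, so we may integrate them
with Eq.\ (\ref{tip}). This gives
\begin{equation*}
\liminf\frac{\langle M(\by)-M(\tilde\by)\rangle}{n}\ge
-C\Lambda(\Lambda/\rho)^c-Ce^{-c\sqrt\kappa}\;.
\end{equation*}
Letting $\rho,\kappa\to\infty$, we see that the left side is nonnegative
whenever $F<\tilde F$. Now let $\by$ and $\tilde\by$ be arbitrary, and
raise the second comb by any $s>F-\tilde F$. This lowers $M(\tilde\by)$ by
exactly $ns$, so the lower limit is at least $\tilde F-F$. Exchanging the
two combs, we obtain
\begin{equation}
\label{mean}
\langle M(\by)-M(\tilde\by)\rangle/n\to F(\tilde\by)-F(\by)\;.
\end{equation}
By Eq.\ (\ref{bound}), the variables $[j(nx_k)-j(nx_l)]/n$ are tight. Any
joint limit $(X_k)$ satisfies
\begin{equation}
\big\langle\max_k(X_k-y_k)-\max_kX_k\big\rangle=F({\bf 0})-F(\by)\;.
\end{equation}
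Lower $y_l$ by $\epsilon$, divide the change by $\epsilon$ and let
$\epsilon\to0$. The left side gives the probability that
$X_k-y_k\le X_l-y_l$ for all $k$. The right side gives $2/V''(a_l)$ by
Eq.\ (\ref{dF}). This continuous function determines the limit, and
Eq.\ (\ref{main}) is proved.

For $m=2$ and $D_1=1$, the minima of $V$ solve $2w(w-b_1)=1/\pi$. We may
write $a_1=e^{-\theta/2}/\sqrt{2\pi}$, $a_2=-e^{\theta/2}/\sqrt{2\pi}$ and
$b_1=a_1+a_2$. Then $y_2-y_1=(\theta+\sinh\theta)/\pi$ and
$V''(a_1)=2+2e^{-\theta}$, which is Eq.\ (\ref{law}). In particular,
$\PP[|X|>v]\simeq1/(\pi v)$ for large $v$.

In order to carry this tail down to the lattice scale, we need to show
that large jumps seldom come in pairs. With $\Delta_-=j(0)-j(-n)$ and
$\Delta_+=j(n)-j(0)$, we claim that for $h\le\xi$,
\begin{equation}
\label{pair}
\PP[|\Delta_-|>h,\ |\Delta_+|>h]\le C(n/h)^{1+c}\;.
\end{equation}
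We may assume that $h/n$ is large. Suppose first that the middle column is
the highest, at height $s$, and take the left one as the axis. Then
$\cO(s,h)$ occurs, and an occupied path runs a vertical distance $h$
between the outer columns without being joined to them in $Q(s,h)$. It
traverses $ch/n$ disjoint squares of side $2n$, none of which can have a
horizontal crossing of either color. By RSW, such a path exists in
$Q(t,2h)$ with probability at most $C(h/n)e^{-ch/n}$. Averaging over $t$,
as for exposed ledges, gives the same bound for this case.

In all other cases, the lowest column is more than $h$ below both of the
others. Take it as the axis, let $s_1\le s_2$ be the other two heights,
and put $h_1=h^{3/4}n^{1/4}$. If $s_2-s_1>h_1$, set $R=h_1/1000$. Then
$s_1$ is an $R$-ledge, and $\cO(t,2R)\cap\cE(t,h_1/2)$ occurs for all
$|t-s_1|\le R$. The latter event depends only on sites outside $Q(t,2R)$.
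Equations (\ref{ledge}) and (\ref{far}) therefore give the bound
$C(n/h_1)^2=C(n/h)^{3/2}$.

If $s_2-s_1\le h_1$, the axis is the middle column and $s_1$ is an exposed
$h$-ledge. Strictly on the other side of the axis, an occupied path runs
from $Q(s_1,2h_1)$ to the distance $h_2=\sqrt{hh_1}$. It is independent of
the ledge and of the exterior of $Q(t,2h)$, for $|t-s_1|\le h$. When
$\ell(s_1)\ge h_2$, it costs a factor $C(h_1/h_2)^c$ beyond $Cn/h$. The
heights with $\ell(s_1)<h_2$ contribute at most $C(h_2/h)(n/h)$ by Eq.\
(\ref{deep}). This completes the proof of Eq.\ (\ref{pair}).

Let $\psi$ be an even Lipschitz function that vanishes on $[-1/2,1/2]$ and
equals one outside $[-2,2]$. Define
$\Psi(n)=(h/n)\langle\psi(\Delta_n/h)\rangle$. The difference
\begin{equation*}
\psi((\Delta_-+\Delta_+)/h)-\psi(\Delta_-/h)-\psi(\Delta_+/h)
\end{equation*}
vanishes unless one of the $|\Delta_\pm|$ exceeds $h/4$. Its size is at
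most $C\min(|\Delta_-|,|\Delta_+|,h)/h$. By reflection, $|\Delta_-|$ and
$|\Delta_+|$ have the same distribution. Equations (\ref{bound}) and
(\ref{pair}) thus give
\begin{eqnarray}
|\Psi(2n)-\Psi(n)|&\le&\frac Cn\int_0^h
\min\Big[\frac nh,\Big(\frac nv\Big)^{1+c}\Big]\dd v\nonumber\\
&\le&C(n/h)^{c'}\;,
\end{eqnarray}
with $c'=c/(1+c)$. Double $n$ until it reaches $N=\epsilon'h$, with
$\epsilon/2<\epsilon'\le\epsilon$. This changes $\Psi$ by at most
$C\epsilon^{c'}$. Equation (\ref{law}) applies to $N$, so that $\Psi(N)$
approaches $\langle\psi(\epsilon'X)\rangle/\epsilon'$. As $\epsilon\to0$,
this tends to $\int_0^\infty\psi(v)\,\dd v/(\pi v^2)$. Letting $\psi$
approach the indicator of $|v|>1$ from above and from below proves Eq.\
(\ref{tail}). The jumps between neighboring columns thus have the tail of
a density $h^{-2}$, not $h^{-7/3}$.

The structure functions follow from
$C_k(n)=\int_0^\infty kh^{k-1}\PP[|\Delta_n|>h]\,\dd h$. For $k<1$, Eqs.\
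(\ref{law}) and (\ref{bound}) give Eq.\ (\ref{low}) by dominated
convergence. For $k=1$, we use Eq.\ (\ref{tail}) in the range
$n/\epsilon<h<\epsilon\xi$. By Eq.\ (\ref{bound}), the rest is
$O(n|\ln\epsilon|)$, and Eq.\ (\ref{one}) follows. For $k>1$, Eq.\
(\ref{bound}) gives the upper bound, and Eq.\ (\ref{tail}) at
$h=\epsilon\xi$ gives the lower one.

We may now compare with the wavelet analysis of Ref.\ \cite{hbrs07}. For a
bounded wavelet with compact support and zero mean, a coefficient at scale
$n$ is at most $Cn^{-1/2}\sum_{|x|\le Cn}|j(x)-j(0)|$. By Eq.\
(\ref{one}), its mean size is at most $Cn^{3/2}\ln(\xi/n)$ for $n\ll\xi$.
This excludes the form $n^{3/2}(\xi/n)^{1/3}$ required by a Hurst exponent
$2/3$. The logarithm also suggests, without proving it, why that value was
measured. The local slope of Eq.\ (\ref{one}) is $1-1/\ln(\xi/n)$, which
equals $2/3$ at $\xi/n\approx20$. The smallest gradient simulated there
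corresponds to $g^{-4/7}\approx170$.

In conclusion, the SOS front of gradient percolation converges below its
width to a process with Hurst exponent one, all of whose joint
distributions are given by Eq.\ (\ref{main}). The process is not a
L{\'e}vy flight. Independent increments with this scaling would have a
Cauchy distribution, and Eq.\ (\ref{law}) is not one. The median of
$|\Delta_n|/n$ tends to $(\ln3+4/3)/\pi\approx0.774$, which offers a test
for simulations and experiments that needs no fitting. Our proofs concern
the top-side and bottom-side fronts on the triangular lattice. We expect
the same laws on other lattices but have not proved this, and we have not
treated the averaged and sign-filtered fronts of Ref.\ \cite{hbrs07}.

\end{document}
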